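# Externalities in FCFS queues: the exact Gaussian criterion, the sharp rate, and all scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobovic and Mandjes proved a functional central limit theorem for the externalities process of the M/G/1 queue under a third-moment condition. We find the necessary and sufficient condition, and prove it for GI/GI/1 queues. For M/G/1 we determine the error of the Gaussian approximation up to absolute constants, uniformly over all stable queues with finite service variance. We also classify all M/G/1 scaling limits, assuming nothing beyond stability. As an application, we characterize asymptotic independence of the externalities of coupled queues in the Gaussian regime.

## 1. Setting and previous results

Customer $k\ge1$ arrives at a first-come, first-served (FCFS) single-server queue at time $A_1+\dots+A_k$ and brings service demand $B_k$. The two sequences are i.i.d., nonnegative and independent of each other, with $\mathbb EA=1/\lambda$ and $\rho=\lambda\mathbb EB<1$. The queue is M/G/1 if $A$ is exponential.

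Let $w_k(u)$ be the waiting time of customer $k$ when the initial workload is $u$. The *externalities process* is
$$E_v(x)=\sum_{k\ge1}\,[w_k(v+x)-w_k(v)],\qquad x\ge0 .$$
Put
$$d=\frac{1-\rho}{\lambda},\qquad s^2=\operatorname{Var}A+\operatorname{Var}B,\qquad \gamma=\frac{s}{\sqrt d},\qquad \sigma=\frac\gamma d,$$
$$I_vf(x)=\int_v^{v+x}f(y)\,\mathrm dy,\qquad m_v(x)=vx+\frac{x^2}2,\qquad \hat E_v=\frac{E_v-m_v/d}{\sigma}.$$
We write $W$ for standard Brownian motion and $G$ for a standard normal variable. An index $n$ refers to the $n$-th queue of a sequence. Continuous processes converge in $C[0,\infty)$, with the topology of locally uniform convergence.

Haviv and Ritov [4] computed the mean externality in the stationary M/G/1 queue. Jacobovic and Mandjes [6] showed that for M/G/1 one has $E_v=I_vS$. Here $S$ is compound Poisson with rate $\lambda$, and its jumps are distributed as the number $N$ of customers in a busy period. In this case $\sigma^2=\lambda\mathbb EN^2$, and $\hat E_v$ is exactly their normalized process. Their Theorem 4 states that
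$$\hat E^{(n)}_v\Rightarrow I_vW \tag{1}$$
provided that
$$\lambda_n\to\infty\quad\text{and}\quad \frac{\mathbb EN_n^3}{\sqrt{\lambda_n(\mathbb EN_n^2)^3}}\to0. \tag{2}$$
Their Proposition 4 verifies (2) when $\mathbb E(\lambda_nB_n)^3$ is bounded, under conditions which imply $\lambda_n(1-\rho_n)\to\infty$. They list non-Poisson arrivals and asymptotic independence in coupled queues as open problems [6, Section 8, items 2 and 3].

Later, Jacobovic, Levering and Boxma [5] studied FCFS jointly with the preemptive last-come, first-served discipline in M/G/1. They obtained moments, asymptotic approximations and a functional central limit theorem. Kella and Mandjes [8] proved a Gaussian limit for an analogous area functional of one fixed, finite-variance, spectrally positive Lévy process. The Berry–Esseen inequality for Poisson sums [10] also bounds the one-dimensional error in (1) by a multiple of the ratio in (2). That ratio is infinite when $\mathbb EB_n^3=\infty$.

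To my knowledge, no exact criterion for (1), matching error bounds, or classification of limits was known.

## 2. New results

Let $\xi=A-B-d$ and $\omega(z)=z^2\min(1,|z|)$. For $0<s<\infty$ define
$$\ell(Y)=\frac{\mathbb E\,\omega(Y/\gamma)}{d}=\frac{\mathbb E[Y^2\min(1,|Y|/\gamma)]}{s^2},\qquad \Delta=\min(1,\gamma)+\ell(\xi).$$

**Theorem 1 (exact criterion).** Fix $v\ge0$. Consider stable GI/GI/1 queues with $s_n<\infty$ and $\inf_n\lambda_ns_n>0$. Then (1) holds if and only if $\Delta_n\to0$, that is, if and only if
$$\gamma_n\to0\quad\text{and}\quad s_n^{-2}\,\mathbb E[\xi_n^2;\,|\xi_n|>\eta\gamma_n]\to0\ \text{ for all }\eta>0. \tag{3}$$
For M/G/1 queues $\lambda_ns_n\ge1$ is automatic, and $\xi_n$ may be replaced by $B_n$ in (3).

Let $\operatorname{dist}_K$ be the Kolmogorov distance. For random elements of $C[0,1]$ put
$$\operatorname{dist}_*(Y,Y')=\sup_f|\mathbb Ef(Y)-\mathbb Ef(Y')|,$$
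where $f$ ranges over the Fréchet $C^3$ functionals with $\|D^jf\|\le1$ for $0\le j\le3$. The constants $C$, and those implicit in $\asymp$, are absolute.

**Theorem 2 (sharp rate).**

(a) For every stable M/G/1 queue with $s<\infty$, and all $v\ge0$, $x>0$ with $v+x=1$,
$$\operatorname{dist}_K\big(\hat E_v(x),I_vW(x)\big)\ \asymp\ \operatorname{dist}_*(\hat E_0,I_0W)\ \asymp\ \Delta\ \asymp\ \min(1,\gamma)+\ell(B).$$

(b) For every stable GI/GI/1 queue with $0<\varepsilon\le\lambda s<\infty$,
$$\operatorname{dist}_*(\hat E_0,I_0W)\le C_\varepsilon\Delta,$$
where $C_\varepsilon$ depends only on $\varepsilon$.

The condition $v+x=1$ is only a choice of time unit. For general $h=v+x$, the Kolmogorov distance in (a) has exact order
$$\min\Big(1,\frac{\gamma}{\sqrt h}\Big)+\frac1{s^2}\,\mathbb E\Big[B^2\min\Big(1,\frac{B}{\gamma\sqrt h}\Big)\Big].$$

The next theorem allows infinite variance and arbitrary normalization. Let $X_n(t)$ be the work arriving in $(0,t]$, minus $t$.

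**Theorem 3 (all limits).** Take any sequence of stable M/G/1 queues, and any $v\ge0$, $a_n>0$, $c_n\in\mathbb R$. Put
$$\mathcal E_n=\frac{E_v^{(n)}-c_nm_v}{a_n},\qquad r_n=\frac{c_n}{a_n}.$$

(a) If $\mathcal E_n(x)$ converges in law for a single $x>0$, then $\mathcal E_n\Rightarrow I_vL$ for a Lévy process $L$ without negative jumps. Every such $L$ occurs, even with $\rho_n$ tending to a prescribed $\rho\in(0,1)$.

(b) Suppose $\lambda_n\to\infty$ and $c_n=0$. Then $\mathcal E_n$ converges to a limit that is not a.s. zero if and only if $X_n(a_n/\lambda_n)$ does. If the latter limit is $X(1)$, with $X$ a Lévy process, one can take $L(y)=\inf\{t:X(t)<-y\}$.

(c) Suppose the $c_n$ are integers, $c_n\to\infty$ and $r_n\to\infty$. Then $\mathcal E_n$ converges if and only if
$$\zeta_n=r_n\Big(1+\sum_{j\le c_n}(B_{n,j}-A_{n,j})\Big)$$
converges in law, and in that case $\zeta_n\Rightarrow L(1)$.

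(d) Suppose $\mathcal E_n$ has a non-deterministic limit. Then every subsequence has a further subsequence of one of two kinds:

- $\lambda_n\to\infty$, and (b) or (c) applies after changing $c_n$ by $(\text{const}+o(1))a_n$.
- $\lambda_n$, $a_n$, $c_n$ and the law of $B_n$ all converge, and the limit of $\mathcal E_n$ is $(E_v-cm_v)/a$ for a single M/G/1 queue with load at most $1$.

Any centering at a single point $x$ has the form $c_nm_v(x)$. So other centering functions only add a deterministic function to the limit.

**Corollary 4 (phase transition).** Consider stable M/G/1 queues with $\lambda_n\to\infty$ and $(\lambda_nB_n)^2$ uniformly integrable. Then (1) holds if and only if $\lambda_n(1-\rho_n)\to\infty$. If instead $\lambda_n(1-\rho_n)\to\mu\in[0,\infty)$ and $\mathbb E(\lambda_nB_n)^2\to\varsigma^2$, then
$$E_v^{(n)}/\lambda_n^2\Rightarrow I_v\tau,\qquad \tau(y)=\inf\{t:\mu t+\varsigma W(t)>y\}.$$

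**Corollary 5 (coupled queues).** Let finitely many queues share one renewal arrival stream, with i.i.d. service vectors $(B^i)_i$ independent of the arrivals. Suppose that, as $n\to\infty$, each queue satisfies the hypotheses of Theorem 1 and condition (3). Then $(\hat E^{\,i}_{v_i})_i\Rightarrow(I_{v_i}W^i)_i$ with independent Brownian motions $W^i$ if and only if, for all $i\ne j$,
$$\chi^{ij}:=\frac{\operatorname{Var}A+\operatorname{Cov}(B^i,B^j)}{s_is_j}\sqrt{\frac{\min(1-\rho_i,1-\rho_j)}{\max(1-\rho_i,1-\rho_j)}}\ \longrightarrow\ 0 .$$

Transferring limits between a process and its first-passage process is a classical idea, due to Vervaat [12] and developed by Whitt [13, Chapter 13]. It would also give the sufficiency half of Theorem 1. Our lower bounds adapt the idea of Hall and Barbour [3] of reversing Berry–Esseen bounds by Stein's method. The lower bounds and the classification are claimed only for Poisson arrivals.

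## 3. Preliminaries

### Representation

Put $R_k=\sum_{j\le k}A_j-\sum_{1\le j<k}B_j$ and $M_k=\max_{1\le j\le k}R_j$. Lindley's recursion reads $w_1=(u-A_1)^+$ and $w_{k+1}=(w_k+B_k-A_{k+1})^+$. By induction, $w_k(u)=\max(u,M_k)-R_k$. Hence, for arbitrary arrivals,
$$E_v=I_vS,\qquad S(y)=\#\{k:M_k\le y\},\qquad E_0(y)=\sum_k(y-M_k)^+ . \tag{4}$$
In particular, $\hat E_v(x)=\hat E_0(v+x)-\hat E_0(v)$.

Now let arrivals be Poisson. The variable $M_k$ is the idle time of the initially empty queue before the $k$-th arrival. So $S$ is the compound Poisson process of [6].

Write $b(\theta)=\mathbb Ee^{-\theta B}$ and $\Phi(q)=\lambda(1-\mathbb Ee^{-qN})$, so that $\mathbb Ee^{-qS(y)}=e^{-y\Phi(q)}$. The busy-period equation $\mathbb Ee^{-qN}=e^{-q}b(\Phi(q))$ [6, Proposition 1] says that
$$\Phi=\kappa^{-1},\qquad \kappa(\theta)=\log\mathbb Ee^{\theta(A-B)}=\log\frac{b(\theta)}{1-\theta/\lambda},\quad 0\le\theta<\lambda. \tag{5}$$
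These classical facts also hold at $\rho=1$. For $\rho<1$ and $s<\infty$, differentiating (5) at $0$ gives $\lambda\mathbb EN=1/d$ and $\lambda\mathbb EN^2=\sigma^2$.

We will use the elementary inequalities
$$\omega(z+z')\le8\,(\omega(z)+\omega(z')),\qquad\text{and}\qquad d\le\frac1\lambda\le\frac{\gamma^2}{\varepsilon^2}\ \text{ if }\lambda s\ge\varepsilon . \tag{6}$$

### Standard facts

See [7, Chapters 5, 15 and 16].

**(F1)** Let $L_n$ be Lévy processes, or random walks whose number of steps per unit time tends to infinity. If $L_n(1)$ converges in law, then $L_n$ converges in the Skorokhod topology to a Lévy process $L$. Hence $I_vL_n\Rightarrow I_vL$. If the $L_n$ have no negative jumps, neither does $L$.

**(F2)** Infinitely divisible variables $Y_n$ with no Gaussian part and with Lévy measures $\nu_n$ are tight if and only if their Lévy–Khintchine drifts are bounded and
$$\sup_n\int\min(1,z^2)\,\nu_n(\mathrm dz)<\infty,\qquad \lim_{R\to\infty}\sup_n\nu_n(|z|>R)=0. \tag{7}$$
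If the $\nu_n$ live on $(0,\infty)$, tightness therefore implies $\sup_n\mathbb Ee^{-qY_n}<\infty$ for every $q\ge0$.

**(F3)** If $Y_n\Rightarrow Y$ and $\limsup_n\mathbb Ee^{-qY_n}<\infty$ for all $q\ge0$, then the Laplace transforms converge. Conversely, if they converge on $[0,\infty)$ to a finite function continuous at $0$, then $Y_n$ converges to the law with that transform. By convexity, their logarithms then converge locally uniformly on $(0,\infty)$.

## 4. Renewal arrivals

Let $B_0$ be an additional independent copy of $B$. Put
$$\xi_j=A_j-B_{j-1}-d,\qquad U_k=\sum_{j\le k}\xi_j,\qquad Z(y)=-U_{\lfloor y/d\rfloor}/\gamma .$$
The steps of $Z$ are i.i.d. and centered, with variance $d$.

**Lemma 6 (uniform linearization).** Let $\beta=\gamma^2+1/\lambda$. For every $h\ge\beta$,
$$\mathbb E\sup_{y\le h}|\hat E_0(y)-I_0Z(y)|\le 42\,h\beta/\gamma .$$

*Proof.* We have $R_k=kd+U_k+B_0$. Therefore
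$$M_k=kd+U_k+Q_k,\qquad Q_k=B_0+w_k(0)\ge0 .$$
The variable $w_k(0)$ is stochastically smaller than the stationary waiting time. By Kingman's inequality [9], the latter has mean at most $s^2/(2d)$. Thus $\mathbb EQ_k\le\beta$.

Lorden's inequality [11] bounds the mean overshoot over any level $y\ge0$, for a random walk with step $Y$ and $\mathbb EY>0$, by $\mathbb E(Y^+)^2/\mathbb EY$. Let $T$ be the first $k$ with $kd+U_k>y$. Wald's identity then gives $d\,\mathbb ET\le y+(s^2+d^2)/d$. Since $S(y)\le T-1$,
$$\mathbb ES(y)\le(y+\gamma^2)/d . \tag{8}$$

Define $e_k(y)=(M_k-y)^+$ if $kd\le y$, and $e_k(y)=(y-M_k)^+$ otherwise. By (4),
$$E_0(y)=\sum_{k\le y/d}(y-kd-U_k-Q_k)+\sum_{k\ge1}e_k(y). \tag{9}$$
The sum $\sum_{k\le y/d}(y-kd)=\int_0^y\lfloor z/d\rfloor\,\mathrm dz$ differs from $y^2/(2d)$ by at most $y$. Take expectations in (9) at $y=h$, and use (8) and $d\le\beta$. This gives
$$\sum_k\mathbb Ee_k(h)\le h\gamma^2/d+h+h\beta/d\le3h\beta/d .$$

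Let $K=\lfloor h/d\rfloor$ and $V=B_0+\max_{k\le K}|U_k|$. We have $\mathbb EB^2\le d\gamma^2+\lambda^{-2}\le2h\beta$. With Doob's inequality, this yields $\mathbb EV^2\le12h\beta$. For $y\le h$ we have three bounds.

- If $k\le K$, then $|M_k-kd|\le V$, so $e_k(y)\le(V-|y-kd|)^+$. Hence $\sum_{k\le K}e_k(y)\le V+2V^2/d$.
- If $k>K$, then $e_k(y)\le e_k(h)$.
- The sum $\sum_{k\le y/d}U_k$ differs from $d^{-1}\int_0^yU_{\lfloor z/d\rfloor}\,\mathrm dz=-\sigma I_0Z(y)$ by at most $V$.

Since $2V\le d+V^2/d$, equation (9) gives
$$\sup_{y\le h}\Big|E_0(y)-\frac{y^2}{2d}-\sigma I_0Z(y)\Big|\le h+\sum_{k\le K}Q_k+d+\frac{3V^2}d+\sum_ke_k(h).$$
As $d\le h\le h\beta/d$, the right side has mean at most $42h\beta/d$. Divide by $\sigma=\gamma/d$. ∎

By (6), if $\lambda s\ge\varepsilon$ then $\beta\le(1+\varepsilon^{-2})\gamma^2$. The error in Lemma 6 is then at most $C_\varepsilon h\gamma$.

**Proof of Theorem 1.** For $0<\eta\le1$ let $\ell_\eta=s^{-2}\mathbb E[\xi^2;|\xi|>\eta\gamma]$. Then $\eta\ell_\eta\le\ell(\xi)\le\eta+\ell_\eta$. So (3) is equivalent to $\Delta_n\to0$.

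Assume (3). Then $d_n\to0$ by (6), and the second part of (3) is Lindeberg's condition for $Z_n(1)$. Hence $Z_n(1)\Rightarrow G$. Now (F1) and Lemma 6 give (1).

Conversely, assume (1). Since $E_v\ge0$, we have $\hat E^{(n)}_v(1)\ge-m_v(1)/\gamma_n$. The limit law is unbounded below, so $\gamma_n\to0$. Hence $d_n\to0$, and Lemma 6 gives $I_vZ_n\Rightarrow I_vW$.

Because $\mathbb EZ_n(1)^2\le1$, (F1) shows that every subsequence has a further subsequence along which $Z_n$ converges to a Lévy process $L$. Then $I_vL$ and $I_vW$ have the same law. Taking right derivatives at $0$ and $1$ shows that $L(v+1)-L(v)$ is standard normal. Thus $Z_n(1)\Rightarrow G$ along the whole sequence.

Also $\operatorname{Var}Z_n(1)\to1$, and each step has variance $d_n\to0$. Feller's converse to Lindeberg's theorem [7, Theorem 5.12] now gives the second part of (3). The last sentence of Theorem 1 follows from Lemma 7 below. ∎

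**Proof of Theorem 2(b).** If $\beta>1$, then $\gamma$ is bounded below in terms of $\varepsilon$, and the claim is trivial. Otherwise Lemma 6 gives $\operatorname{dist}_*(\hat E_0,I_0Z)\le C_\varepsilon\gamma$. On $[0,1]$,
$$I_0Z(y)=\sum_{j\le1/d}(-\xi_j/\gamma)\,(y-jd)^+ .$$
Take $W$ independent of the queue. Replace the coefficients $-\xi_j/\gamma$, one at a time, by $W(jd)-W((j-1)d)$, which has the same mean and variance.

For a test functional $f$ and $\|u\|\le1$, the second-order Taylor remainder of $t\mapsto f(w+tu)$ is at most $\omega(t)$. So the total cost of the replacements is at most
$$d^{-1}\big(\mathbb E\omega(\xi/\gamma)+\mathbb E|W(d)|^3\big)\le\ell(\xi)+2\sqrt d .$$
The resulting process is $I_0[W(d\lfloor\cdot/d\rfloor)]$. Its expected uniform distance from $I_0W$ is at most $\sqrt d$. Finally, $\sqrt d\le\gamma/\varepsilon$ by (6). ∎

**Proof of Corollary 5.** By Lemma 6 we may work with $(I_{v_i}Z^i)_i$. This vector is tight because each coordinate converges.

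A finite linear combination of its values has the form $\sum_k\sum_i\alpha_{ik}\xi^i_k/\gamma_i$. The coefficients $\alpha_{ik}$ are bounded, and vanish for $k>h/d_i$ with $h$ fixed. The terms are independent in $k$. They satisfy Lindeberg's condition by (6) and $\ell(\xi^i)\to0$. So every subsequential limit is jointly Gaussian, and its covariances are the limits of the covariances.

If $d_i\le d_j$, counting common steps gives
$$\operatorname{Cov}(Z^i(y),Z^j(z))=\chi^{ij}\min(yd_j/d_i,\,z)+O\big(\sqrt{d_id_j}\big).$$
The minimum lies between $\min(y,z)$ and $z$. Integrating in $y$ and $z$, we see that all cross-covariances vanish in the limit if and only if $\chi^{ij}\to0$. ∎

## 5. The sharp rate for M/G/1

Let $\nu=\lambda\,\mathbb P(N/\sigma\in\cdot)$ be the Lévy measure of $S/\sigma$. It satisfies
$$\int z\,\nu(\mathrm dz)=1/\gamma,\qquad\int z^2\,\nu(\mathrm dz)=1 .$$
Put $\delta=\int\omega\,\mathrm d\nu$. The key step is to express this truncated busy-period moment through the service distribution.

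**Lemma 7.** $\delta\asymp\Delta\asymp\min(1,\gamma)+\ell(B)$.

*Proof.* We have $\int_{z\le\gamma/2}z^2\,\nu(\mathrm dz)\le\frac\gamma2\int z\,\nu(\mathrm dz)=\frac12$. Hence
$$\tfrac12\min(1,\gamma/2)\le\delta\le1. \tag{10}$$
Also $\mathbb EB^2\le s^2$, so $\ell(B)$ and $\ell(\xi)$ are at most $1$. If $\gamma\ge1/2$, all three quantities are therefore of order one.

Let $\gamma<1/2$, and put $\theta=1/\gamma$ and $p=\theta/\lambda$. From $\lambda s\ge1$ and (6),
$$s^2\theta^2=d,\qquad \theta^2\mathbb EB^2\le d,\qquad p^2\le d\le\gamma^2 .$$
Now $\xi+B=A-d$, and
$$\ell(A-d)\le\theta^3\,\mathbb E|A-d|^3/d\le7p^3/d\le7\gamma .$$
By (6), $\Delta\asymp\gamma+\ell(B)$.

Let $g(z)=1-z+z^2/2-e^{-z}$. Then $g\asymp\omega$ on $[0,\infty)$, so
$$\Lambda:=\mathbb Eg(\theta B)/d\ \asymp\ \ell(B).$$
The number $u=1-b(\theta)$ satisfies
$$u=\theta\mathbb EB-\tfrac12\theta^2\mathbb EB^2+d\Lambda,\qquad 0\le u\le\theta\mathbb EB\le p<\tfrac12,\qquad\theta\mathbb EB-u\le\tfrac d2 .$$
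In particular, $u^2=(\theta\mathbb EB)^2+O(pd)$. With absolute implied constants, (5) gives
$$\kappa(\theta)=\log\frac{1-u}{1-p}=p-u+\frac{p^2-u^2}2+O(p^3)=d\Big(\theta+\frac12-\Lambda+O(\gamma)\Big).$$

Write $t=\sigma\kappa(\theta)=1+\gamma\psi$, so that $\psi=\frac12-\Lambda+O(\gamma)$. Jensen's inequality gives $\kappa(\theta)\ge d\theta$. Hence $1\le t\le C$. By (5), $\Phi(t/\sigma)=1/\gamma$, and therefore
$$\int g(tz)\,\nu(\mathrm dz)=\Phi(t/\sigma)-\frac t\gamma+\frac{t^2}2=\frac{t^2}2-\psi=\Lambda+O(\gamma).$$
The left side is of order $\delta$. Thus $\delta\le C(\Lambda+\gamma)$ and $\Lambda\le C(\delta+\gamma)$. Since $\gamma\le4\delta$ by (10), we obtain $\delta\asymp\gamma+\Lambda$. ∎

The ratio in (2) equals $\int z^3\,\nu(\mathrm dz)$, which is at least $\delta$. So Lemma 7 also shows directly that Theorem 1 contains Theorem 4 of [6].

**Lemma 8.** Let $Y$ be a centered compound Poisson variable whose Lévy measure $\pi$ lives on $(0,\infty)$, with $\int z^2\,\pi(\mathrm dz)=1$. Then $\operatorname{dist}_K(Y,G)\asymp\int\omega\,\mathrm d\pi$. Moreover, there is a smooth function $u$ with $\|u^{(j)}\|_\infty\le C$ for $0\le j\le3$ such that
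$$\mathbb Eu(G)-\mathbb Eu(Y)\ge C^{-1}\int\omega\,\mathrm d\pi .$$

*Proof.* For the upper bound, let $Y_i$ be independent and centered, with total variance $1$. By [2, Theorem 2.1],
$$\operatorname{dist}_K\Big(\sum_iY_i,\,G\Big)\le C\sum_i\mathbb E\omega(Y_i).$$
Split $Y$ into $n$ i.i.d. centered compound Poisson variables $Y_i$ with Lévy measure $\pi/n$. The events of no jump and of at least two jumps contribute $O(n^{-2})$ to $\mathbb E\omega(Y_1)$. The event of exactly one jump contributes $n^{-1}(\int\omega\,\mathrm d\pi+o(1))$, by dominated convergence. Letting $n\to\infty$ proves the upper bound.

For the lower bound, let $f(w)=e^{-(w-1)^2/2}$ and define
$$J(w)=\int z^2\int_0^1[f'(w)-f'(w+tz)]\,\mathrm dt\,\pi(\mathrm dz),\qquad u(w)=J(w)-f'(w)+wf(w).$$
Since $z^2\pi(\mathrm dz)$ is a probability measure, the derivative bounds hold and $\int|u'|\le C$.

The compound Poisson identity
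$$\mathbb E[Yf(Y)]=\int z\,\mathbb E[f(Y+z)-f(Y)]\,\pi(\mathrm dz)$$
gives $\mathbb Eu(Y)=0$. The Gaussian identity $\mathbb E[Gf(G)]=\mathbb Ef'(G)$ gives $\mathbb Eu(G)=\mathbb EJ(G)$.

Let $F(z)=\mathbb Ef(G+z)=2^{-1/2}e^{-(z-1)^2/4}$. On $[0,1]$ we have $F''\le-F/4$. On $[1,\infty)$ we have $F'\le0=F'(1)$. So $F'(0)-F'(z)\ge C^{-1}\min(1,z)$ for all $z\ge0$, and
$$\mathbb EJ(G)=\int z^2\int_0^1[F'(0)-F'(tz)]\,\mathrm dt\,\pi(\mathrm dz)\ge\frac1{2C}\int\omega\,\mathrm d\pi .$$
Finally, $|\mathbb Eu(G)-\mathbb Eu(Y)|\le\operatorname{dist}_K(Y,G)\int|u'|$. ∎

**Proof of Theorem 2(a).** By (4), $E_v(x)=\int_0^1\Gamma\,\mathrm dS$, where $\Gamma(y)=\min(x,1-y)$. We have
$$\|\Gamma\|_2^2=x^2(v+x/3)=\operatorname{Var}I_vW(x)\ge x^2/3 .$$
So $\bar\Gamma=\Gamma/\|\Gamma\|_2$ satisfies $0\le\bar\Gamma\le\sqrt3$ and $\int_0^1\bar\Gamma^2=1$. By Jensen's inequality, $\int_0^1\bar\Gamma^3\ge1$.

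The variable $Y=\hat E_v(x)/\|\Gamma\|_2$ is as in Lemma 8. Its Lévy measure $\pi$ is the image of $\mathrm dy\,\nu(\mathrm dz)$ under $(y,z)\mapsto\bar\Gamma(y)z$. From
$$3^{-1/2}\,\bar\Gamma^3\omega(z)\le\omega(\bar\Gamma z)\le3^{1/2}\,\bar\Gamma^2\omega(z)$$
we get $\int\omega\,\mathrm d\pi\asymp\delta$. Lemmas 7 and 8 now give the Kolmogorov estimate.

The upper bound on $\operatorname{dist}_*$ is part (b) with $\varepsilon=1$. For the lower bound, take $v=0$ and $x=1$. Test with a constant multiple of the functional $w\mapsto u(\sqrt3\,w(1))$, where $u$ comes from Lemma 8. ∎

## 6. All scaling limits for M/G/1

Write $\mathcal E_n=I_vL_n$, where $L_n(y)=(S_n(y)-c_ny)/a_n$. This is a Lévy process with Lévy measure $\nu_n=\lambda_n\mathbb P(N_n/a_n\in\cdot)$ and exponent
$$\Psi_n(q)=\log\mathbb Ee^{-qL_n(1)}=r_nq-\Phi_n(q/a_n).$$

**Proof of Theorem 3(a), first assertion.** The variable $\mathcal E_n(x)$ is infinitely divisible. Its Lévy measure is the image of $\mathrm dy\,\nu_n(\mathrm dz)$, for $0\le y<v+x$, under $(y,z)\mapsto\min(x,v+x-y)\,z$. The multiplier is at least $x/2$ for $y\le x/2$. Hence tightness of $\mathcal E_n(x)$ implies (7) for $\nu_n$.

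By (F2), $L_n(1)-t_n$ is tight for suitable constants $t_n$. By (F1), $\mathcal E_n(x)-t_nm_v(x)$ is then tight as well. So $t_n$ is bounded and $L_n(1)$ is tight.

Let $L$ be a subsequential limit of $L_n$, with exponent $\Psi$. It has no negative jumps, and
$$\log\mathbb Ee^{-qI_vL(x)}=v\Psi(qx)+\int_0^x\Psi(qy)\,\mathrm dy .$$
The left side does not depend on the subsequence. Let $P$ be the primitive of the difference of two such exponents, with $P(0)=0$. Then $vtP'(t)+xP(t)=0$ for $t>0$.

If $v=0$, this says $P=0$. If $v>0$, then $t^{x/v}P(t)$ is constant, and letting $t\to0$ again gives $P=0$. So the limit is unique, which proves the assertion.

Together with (F2) and (F3), this argument shows that for any Lévy process $L$ without negative jumps,
$$\mathcal E_n\Rightarrow I_vL\iff L_n(1)\Rightarrow L(1)\iff\Psi_n\to\Psi\text{ pointwise}. \tag{11}$$

**Proof of (b).** The exponent of $X_n$ is
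$$\varphi_n(\theta)=\log\mathbb Ee^{-\theta X_n(1)}=(1-\rho_n)\theta+\lambda_n\mathbb E\big(e^{-\theta B_n}-1+\theta B_n\big).$$
For $\theta>0$ it satisfies $0<\varphi_n(\theta)\le\theta$. Since $(e^{-z}-1+z)/z^2$ is decreasing, it also satisfies $\varphi_n(2\theta)\le4\varphi_n(\theta)$.

By (5), $e^{\kappa_n(\theta)}-1=\varphi_n(\theta)/(\lambda_n-\theta)$. As $\lambda_n\to\infty$, for each fixed $\theta>0$,
$$a_n\kappa_n(\theta)\sim(a_n/\lambda_n)\,\varphi_n(\theta). \tag{12}$$
The function $a_n\kappa_n$ is the inverse of $\phi_n=-\Psi_n$. The right side of (12) is the log-Laplace transform of $X_n(a_n/\lambda_n)$.

Suppose $\mathcal E_n$ has a nonzero limit. By (11), $\phi_n\to\phi$, where $\phi$ is the Laplace exponent of a nonzero subordinator. Such a $\phi$ is continuous and strictly increasing. Hence $a_n\kappa_n(\theta)$ tends to $\phi^{-1}(\theta)$ for $\theta<\phi(\infty)$, and to $\infty$ for $\theta>\phi(\infty)$. The doubling inequality and (12) force $\phi(\infty)=\infty$. By (F3), $X_n(a_n/\lambda_n)$ converges to the nonzero law with log-Laplace transform $\phi^{-1}$.

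Conversely, suppose $X_n(a_n/\lambda_n)\Rightarrow X(1)$, with $X(1)$ not a.s. zero. By (F2), (F3) and (12), $a_n\kappa_n$ converges to the exponent $\varphi$ of $X$. This function is convex and nonnegative, with $\varphi(0)=0$. It vanishes on no interval, since $X(1)$ is not a.s. zero. So it increases strictly to $\infty$, and $\phi_n\to\varphi^{-1}$.

By [1, Theorem VII.1], $\varphi^{-1}$ is the Laplace exponent of the subordinator $y\mapsto\inf\{t:X(t)<-y\}$. Now apply (11).

**Proof of (c).** For $0\le r_nu<\lambda_n$,
$$\psi_n(u):=\log\mathbb Ee^{-u\zeta_n}=c_n\kappa_n(r_nu)-r_nu .$$
Link $q$ and $u$ by the increasing bijection $r_nu=\Phi_n(q/a_n)$. Then (5) gives the exact identity
$$\psi_n(u)=r_n(q-u)=\Psi_n(q). \tag{13}$$

Suppose $\Psi_n\to\Psi$. Since $r_n\to\infty$, the maps $q\mapsto u=q-\Psi_n(q)/r_n$ converge pointwise to the identity. By monotonicity, so do their inverses. Locally uniform convergence and (13) give $\psi_n\to\Psi$, and hence $\zeta_n\Rightarrow L(1)$.

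The same argument applies to the maps $u\mapsto q=u+\psi_n(u)/r_n$. It shows that any finite pointwise limit of $\psi_n$ on $[0,\infty)$ is also the limit of $\Psi_n$. By (F3) and (11), it remains to prove that tightness of $\zeta_n$ implies $\limsup_n\psi_n(u)<\infty$ for every $u\ge0$.

Put $p_n=r_n/\lambda_n$. Split $\zeta_n$ into the independent parts
$$\zeta_n'=-r_n\sum_{j\le c_n}(A_{n,j}-1/\lambda_n),\qquad \zeta_n''=r_n-c_np_n+\sum_{j\le c_n}r_nB_{n,j}.$$
We have $\zeta_n'/(p_n\sqrt{c_n})\Rightarrow G$. If $p_n\sqrt{c_n}\to\infty$ along a subsequence, conditioning on $\zeta_n''$ would give $\mathbb P(|\zeta_n|\le R)\to0$ for every $R$. This contradicts tightness, so $c_np_n^2$ is bounded.

It follows that $p_n\to0$ and that both parts are tight. It also follows that
$$\log\mathbb Ee^{-u\zeta_n'}=c_n[-\log(1-up_n)-up_n]$$
is bounded for large $n$.

In $\zeta_n''$, replace the number of summands by an independent Poisson variable with mean $c_n$. Since $r_n\mathbb EB_n\le p_n$, this changes $\zeta_n''$ by at most $p_n\sqrt{c_n}$ in $L^1$. The new variables are thus tight, and they are infinitely divisible with positive jumps. By (F2), their Laplace transforms are bounded. These transforms dominate those of $\zeta_n''$, because $z^{c}\le e^{c(z-1)}$ for $z,c\ge0$. This proves (c).

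**Proof of (a), second assertion.** Fix $\alpha>0$ and a bounded random variable $Y\ge0$. For large $n$, take
$$c_n=n,\qquad r_n=n^{1/4},\qquad\lambda_n=(1-\rho)n,\qquad B_n=\rho/\lambda_n+\epsilon_nY/r_n,$$
where $\epsilon_n$ is an independent Bernoulli$(\alpha/n)$ variable. Then $\rho_n\to\rho$ and
$$\zeta_n=\zeta_n'+\sum_{j\le n}\epsilon_{n,j}Y_j,\qquad\operatorname{Var}\zeta_n'\to0 .$$
By (c), the limit $L$ is compound Poisson with rate $\alpha$ and jumps distributed as $Y$. Shifting $c_n$ by a multiple of $a_n$ adds an arbitrary drift.

The resulting laws of $L(1)$ are weakly dense among infinitely divisible laws without negative jumps. A diagonal argument and (11) finish the proof.

**Proof of (d).** Pass to a subsequence with $\lambda_n\to\lambda\in[0,\infty]$. The case $\lambda=0$ is impossible: then $\mathbb P(S_n(1)=0)\to1$, and the limit is deterministic.

Suppose $0<\lambda<\infty$. Since $\mathbb EB_n<1/\lambda_n$, along a further subsequence $B_n\Rightarrow B$, with $\lambda\mathbb EB\le1$. Then $\kappa_n\to\kappa$ on $[0,\lambda)$. By (5), $\Phi_n\to\Phi$, so $S_n(1)\Rightarrow S(1)$, which is nondegenerate. The convergence of types theorem gives $a_n\to a\in(0,\infty)$ and $c_n\to c\in\mathbb R$. This is the second alternative.

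Suppose $\lambda=\infty$. By Jensen's inequality, $\mathbb P(N_n=1)=\mathbb Ee^{-\lambda_nB_n}\ge e^{-1}$. Thus $\nu_n(\{1/a_n\})\ge\lambda_n/e$, and (7) forces $a_n\to\infty$. Since $L_n(1)\ge-r_n$ and $L_n(1)$ is tight, $r_n$ is bounded below. Along a further subsequence, one of two things happens.

- $r_n$ has a finite limit. Replacing $c_n$ by $0$ only adds a drift to $L$, and (b) applies.
- $r_n\to\infty$. Then $c_n\to\infty$, rounding $c_n$ to an integer does not change the limit, and (c) applies. ∎

**Proof of Corollary 4.** Here $\lambda_ns_n$ is bounded and at least $1$, and
$$\gamma_n^2=\frac{(\lambda_ns_n)^2}{\lambda_n(1-\rho_n)} .$$
So $\gamma_n\to0$ if and only if $\lambda_n(1-\rho_n)\to\infty$. In that case $1/\gamma_n\le\lambda_n\gamma_n$ by (6), and uniform integrability gives
$$\ell(B_n)\le\mathbb E\big[(\lambda_nB_n)^2\min(1,\gamma_n\lambda_nB_n)\big]\to0 .$$
Theorem 1 and Lemma 7 give the first claim.

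For the second claim, note that $\rho_n\to1$, so $\varsigma^2\ge1$. With $g$ as in Lemma 7, uniform integrability gives
$$\lambda_n\varphi_n(\theta)=\lambda_n(1-\rho_n)\theta+\tfrac12\theta^2\mathbb E(\lambda_nB_n)^2-\lambda_n^2\mathbb Eg(\theta B_n)\longrightarrow\mu\theta+\tfrac12\varsigma^2\theta^2 .$$
Thus $X_n(\lambda_n)\Rightarrow-\mu-\varsigma W(1)$. Apply Theorem 3(b) with $a_n=\lambda_n^2$. ∎
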